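# Diagnostics for Bayesian Inference Algorithms Whose Cost Does Not Depend on the Parameter Space

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulation-based inference returns an approximate posterior $\widehat f(\theta|x)$, and its user needs to know how far it is from the true one. Standard diagnostics work from independent draws of $(\theta,x)$. We show that every such diagnostic can need a number of simulations exponential in the dimension of $\theta$, and that this cost disappears when the simulator is rerun at chosen parameters. For any parameter space, prior and model, a Hellinger-type posterior error can be estimated to any accuracy, and the expected total variation error $D$ to within a factor of two. The cost is essentially that of estimating one unconditional density of $x$, and no regularity in $\theta$ is required. The factor is sharp: $D\le\alpha$ can be told from $D\ge\beta$ at a dimension-free cost if $\beta>2\alpha-\alpha^2$, while the cost is exponential if $\beta<2\alpha-\alpha^2$, even with an exact likelihood. Detecting an error is cheaper than measuring it. We reduce detection to two-sample testing on the data space and obtain rates that are optimal up to a logarithm. When the density of $x$ cannot be estimated, binary classifiers suffice, provided a Metropolis chain for $\widehat f$ mixes quickly.

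## 1 Introduction

Many scientific analyses now rest on a posterior model $\widehat f(\theta|x)$ trained on the output of a simulator. A training loss can rank such models, but it cannot say whether the best of them is accurate enough to use.

Zhao, Dalmasso, Izbicki and Lee (2021) raised this question. They showed that the usual probability integral transform (PIT) checks pass badly wrong models, and they introduced global and local coverage tests (GCT, LCT) that remove this blind spot for scalar $\theta$. Their work leaves three problems open. For multivariate $\theta$, their tests check only projections or density level sets. The number of simulations needed is unknown. And passing a test gives no upper bound on the error. We address all three in the Bayesian setting.

**Related work.** Rank and coverage checks (Talts et al., 2018; Modrák et al., 2022; Lemos et al., 2023), classifier tests (Linhart et al., 2023; Yao and Domke, 2023) and kernel tests (Chatterjee et al., 2024) all use i.i.d. draws from the joint distribution. Several are consistent against each fixed alternative, but all are subject to our Theorem 1. A recent review describes nearly all available checks as necessary rather than sufficient for accuracy (Dax et al., 2026).

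With a tractable likelihood, one can treat a simulated $\theta$ as an exact posterior draw and estimate a symmetrized Kullback–Leibler divergence, or a bound on it (Grosse et al., 2016; Domke, 2021). Our swap score uses the same idea. It also uses the known link between total variation and the acceptance rate of an independence sampler (see Neklyudov et al., 2018). Fitting a density at a single parameter value is the idea of synthetic likelihood (Wood, 2010), and Schmitt et al. (2024) use violations of Bayes' rule as a training loss.

Repeated simulation at fixed parameters has been used to check likelihoods and likelihood ratios (Cranmer et al., 2015; Hermans et al., 2020; Dalmasso et al., 2020), without a bound on posterior error. The closest complexity results concern testing whether a collection of discrete distributions are all equal (Levi et al., 2013; Diakonikolas and Kane, 2016). There, queries remove the dependence on the size of the collection. That problem is the special case of ours in which $\widehat f$ is the prior.

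**Contribution and novelty.** To our knowledge, we give the first likelihood-free guarantees on the error of a general posterior model whose simulation cost is independent of the parameter space. There are four components.

- **[Measurement]** The posterior error can be measured for the price of one density estimate on the data space (Theorems 2 and 3).
- **[Certification]** The boundary between dimension-free and exponential cost is exactly $\beta=2\alpha-\alpha^2$ (Theorem 4).
- **[Detection]** Testing any posterior model reduces to two-sample testing on the data space (Theorem 5 and Corollary 1).
- **[Classification]** Classifiers between pairs of parameters detect every error, at a cost set by their mean squared error and by a spectral gap of the model (Theorem 6).

All proofs are in Supplementary Materials A.

## 2 Existing Diagnostics Need Exponentially Many Simulations

**Notation.** The parameter space $\Theta$ and data space $\mathcal X$ are standard Borel, with $\sigma$-finite reference measures $\mu$ and $\nu$. The prior has density $\pi$. A *call* to the simulator at $\theta$ returns a fresh draw from an unknown density $p_\theta$. The marginal density is $p=\int p_\theta\,\pi(\theta)\,d\mu$, and the posterior is $f(\theta|x)=\pi(\theta)p_\theta(x)/p(x)$. The model $\widehat f(\cdot|x)$ is a fixed $\mu$-density. We can evaluate and sample both $\pi$ and $\widehat f$. All maps are jointly measurable.

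**Definition 1 (Posterior Error).** The local errors at $x$ are
$$D(x)=\mathrm{TV}\big(f(\cdot|x),\widehat f(\cdot|x)\big),\qquad H(x)=1-\Big(\int\sqrt{f(\theta|x)\widehat f(\theta|x)}\,d\mu\Big)^2 .$$
The global errors are $D=\mathbb E D(X)$ and $H=\mathbb E H(X)$, where $X\sim p$.

Le Cam's inequalities give $D(x)^2\le H(x)\le 2D(x)$. Up to null sets, $D=0$ is the global consistency of Zhao et al.

**Definition 2 (Diagnostic).** A diagnostic of cost $n$ makes at most $n$ calls, possibly chosen adaptively, and has unlimited access to $\pi$ and $\widehat f$. It is *i.i.d.* if its calls are at independent draws from the prior. It *separates* two hypotheses if it errs with probability at most $1/3$ for every simulator in either one.

A majority vote over $O(\log(1/\eta))$ runs lowers the error probability to $\eta$.

**Theorem 1 (Exponential Cost of I.I.D. Diagnostics).** *Let $\pi$ be uniform on $[0,1]^q$, let $\mathcal X=\{-1,1\}$, and let $\widehat f=\pi$. Every i.i.d. diagnostic that separates $D=0$ from $D\ge1/4$ has cost at least $2^{q/2-1}$. This holds even if $\theta\mapsto p_\theta(1)$ is known to be $2q$-Lipschitz.*

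The data here are a single bit, so a better regression method cannot help. The diagnostics below solve the same problem with a bounded number of calls.

## 3 New Diagnostics Do Not Depend on the Parameter Space

We first need a measure of how hard the simulator's output is to learn at one parameter value.

**Definition 3 (Single-Parameter Risk).** A density estimator turns $m$ calls at $\theta$ into a nonnegative function $\widetilde p_\theta$ on $\mathcal X$. Its risk $h(m)$ is defined by
$$h(m)^2=\mathbb E\int\big(\sqrt{\widetilde p_\theta}-\sqrt{p_\theta}\big)^2d\nu,\qquad\theta\sim\pi .$$

This risk involves no relation between different values of $\theta$. It can be small even when inference is very hard. A simulator that applies an unknown permutation to a uniform $\theta\in\{0,1\}^q$ has $h(1)=0$, yet building an accurate posterior for it takes on the order of $2^q$ calls.

> **Algorithm 1: Swap scores**
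>
> 1. Draw $\theta\sim\pi$, then $X\sim p_\theta$, then $\theta'\sim\widehat f(\cdot|X)$.
> 2. Fit $\widetilde p_\theta$ and $\widetilde p_{\theta'}$, each from $m$ fresh calls.
> 3. Set $\widetilde A=\pi(\theta)\,\widetilde p_\theta(X)\,\widehat f(\theta'|X)$ and $\widetilde B=\pi(\theta')\,\widetilde p_{\theta'}(X)\,\widehat f(\theta|X)$.
> 4. Return $S_m=(1-\widetilde B/\widetilde A)_+$ and $S_m^H=\big(\widetilde A^{1/2}-\widetilde B^{1/2}\big)^2/(\widetilde A+\widetilde B)$.

We set both scores to $1$ if $\widetilde A=\widetilde B=0$. If $\pi(\theta')=0$, then $\widetilde B=0$ and no calls at $\theta'$ are needed. Write $A,B,S,S^H$ for the same quantities computed with the true densities. Let $R(x)=\mathbb E[S|X=x]$ and $R=\mathbb ES$.

**Theorem 2 (Stability of the Swap Scores).** *For every prior, simulator, model and density estimator:*

*(i) For $p$-almost every $x$, we have $\mathbb E[S^H|X=x]=H(x)$ and $D(x)\le R(x)\le 2D(x)-D(x)^2$. Consequently*
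$$D\le R\le 2D-D^2. \tag{1}$$

*(ii) Both $S_m-S$ and $S_m^H-S^H$ have root mean square at most $9h(m)$.*

Part (i) is elementary, and part (ii) is what makes the scores usable without a likelihood. A wrong model can propose a $\theta'$ that is atypical for the prior, and $X$ can lie far in the tail of $p_{\theta'}$, where $\widetilde p_{\theta'}$ has no relative accuracy. The bound still needs only the prior-averaged risk, with no tail or overlap condition.

**Remark 1 (Local diagnostics).** By Jensen's inequality, $\mathbb E[S_m|X]$ is within $9h(m)$ of $R(X)$ in root mean square. Regressing $S_m$ on $X$, in the manner of the LCT, therefore maps the error of the full multivariate posterior. Since $S\ge0$, errors at different $x$ cannot cancel. One may regress on any summary $t(X)$, because $\mathbb E[S|t(X)]$ lies between one and two times $\mathbb E[D(X)|t(X)]$.

### 3.1 Measuring the error

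Suppose that, for known $\kappa\ge1$ and $0<\gamma\le1/2$,
$$h(m)\le(\kappa/m)^\gamma\quad\text{for all }m\ge\kappa. \tag{2}$$
One density estimate of accuracy $\varepsilon$ then takes about $\kappa\varepsilon^{-1/\gamma}$ calls. A plain average of swap scores would need $\varepsilon^{-2}$ such estimates. The mean-square bound of Theorem 2 lets us remove this factor by multilevel Monte Carlo (Giles, 2008).

**Theorem 3 (Dimension-Free Measurement).** *Assume (2) and let $0<\varepsilon\le1/2$. For every parameter space, prior and model, both $R$ and $H$ can be estimated with root mean squared error at most $\varepsilon$, at a cost of at most*
$$C_\gamma\,\kappa\,\varepsilon^{-1/\gamma}\quad\text{if }\gamma<\tfrac12,\qquad C\,\kappa\,\varepsilon^{-2}\log^2(1/\varepsilon)\quad\text{if }\gamma=\tfrac12 .$$
*Here $C$ is absolute and $C_\gamma$ depends only on $\gamma$. The procedure uses $O(\varepsilon^{-2}\log^2(1/\varepsilon))$ draws from and evaluations of $\widehat f$.*

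**Remark 2 (The data space must matter).** Let $\Theta=\{0,1\}$ with a uniform prior, and let $\widehat f=\pi$. Then $R=D=\frac12\mathrm{TV}(p_0,p_1)$. Posterior validation thus contains the two-sample problem, so some restriction on the laws $p_\theta$ is unavoidable. If $\mathcal X$ has $M$ points, then (2) holds with $\kappa=M$ and $\gamma=1/2$. Estimating $\mathrm{TV}(p_0,p_1)$ to accuracy $\varepsilon$ needs order $M/(\varepsilon^2\log M)$ samples when $\varepsilon$ lies between $1/M$ and a small constant (Jiao et al., 2018). Theorem 3 therefore cannot be improved in general by more than logarithmic factors.

### 3.2 The exact limit of certification

Inequality (1) places $D$ in the interval $[1-\sqrt{1-R},\,R]$. The next result shows that no dimension-free diagnostic has a better resolution.

**Theorem 4 (Certification Boundary).** *Fix $0<\alpha<\beta<1$.*

*(i) If $\beta>2\alpha-\alpha^2$, then under (2) one can separate $D\le\alpha$ from $D\ge\beta$ at a cost that depends only on $\alpha,\beta,\kappa,\gamma$.*

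*(ii) If $\beta<2\alpha-\alpha^2$, there is $c>0$ with the following property. For all large $q$, there are a prior and a model on $\Theta=\{0,1\}^{q+1}$ for which every diagnostic that separates $D\le\alpha$ from $D\ge\beta$ has cost at least $c\,2^{q/2}$. This holds for deterministic simulators, and for Gaussian simulators of known variance, even if each call reveals $p_\theta$ exactly.*

The obstruction is posterior mass that the model misses entirely. Simulation reveals the average amount of missed mass. It does not reveal whether that mass is spread over all data sets or concentrated on a few, and total variation depends on which is the case. The error $H$ is affine in the missed mass, which explains why it can be estimated to any accuracy.

### 3.3 Detecting an error at the two-sample rate

Testing $D=0$ should be cheaper than density estimation. For a fixed $\theta$, the null hypothesis says that $p_\theta$ equals $p$ reweighted by $\widehat f/\pi$. A direct comparison wastes most draws from $p$ when the posterior is concentrated.

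We instead assign a parameter to each $x$ from one shared random list, as in the functional representation of Li and El Gamal (2018). On $\{\pi>0\}$, write $w=f/\pi$, $\widehat w=\widehat f/\pi$ and $g=1+\widehat w$, all as functions of $(x,\theta)$.

> **Algorithm 2: Reduction to a two-sample problem**
>
> **Input:** $W\ge1$. Set $L=\lceil W\rceil$ and $k=\lceil2+\log L\rceil$.
>
> 1. For $l=1,\dots,L$, independently draw $\theta_l\sim\pi$ and $t_l\sim\mathrm{Unif}(4l-4,4l)$.
> 2. Say that $l$ *claims* $x$ if $g(x,\theta_l)\ge t_l$. Let $l(x)$ be the first index that claims $x$, if there is one.
> 3. *Trial of the first kind.* Simulate $x\sim p$. If $x$ is claimed, keep it with probability $\widehat w/(kg)$, evaluated at $(x,\theta_{l(x)})$.
> 4. *Trial of the second kind.* Pick $l$ with probability $1/(kl)$, and do nothing with the remaining probability. Simulate $x\sim p_{\theta_l}$. If $l(x)=l$, keep $x$ with probability $l/g(x,\theta_l)$.
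> 5. Let $U$ be the law of the first point kept in $k$ trials of the first kind, with a symbol $\dagger$ returned if none is kept. Define $V$ likewise from trials of the second kind.

Step 4 is well defined because $\sum_{l\le L}1/l\le k$, and because a claim forces $g\ge\max(1,4l-4)\ge l$. Given the list, a draw from $U$ or $V$ costs at most $k$ calls. The overhead is thus logarithmic in the posterior-to-prior ratio.

**Theorem 5 (Validation Reduces to Two-Sample Testing).** *If $D=0$, then $U=V$ for almost every list. If $D\ge\varepsilon$ and $\mathbb P(w(X,\theta)>W)\le\varepsilon/2$ under the joint law, then $\mathbb E\,\mathrm{TV}(U,V)\ge\varepsilon/6000$.*

**Corollary 1 (Detection Rates).** *Let $0<\varepsilon\le1/2$. For every parameter space, prior and model, $D=0$ can be separated from $D\ge\varepsilon$ at the following cost.*

*(a) If $\mathcal X$ has $M\ge2$ points and the simulator is arbitrary, the cost is*
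$$O\big((M^{2/3}\varepsilon^{-4/3}+M^{1/2}\varepsilon^{-2})\log(M/\varepsilon)\big).$$

*(b) If every $p_\theta$ lies in a Hölder ball on $[0,1]^d$ of smoothness $s<d$ and radius $C_0>1$, the cost is $O\big(\varepsilon^{-2-d/(2s)}\log(1/\varepsilon)\big)$, with a constant depending on $s,d,C_0$.*

*For small $\varepsilon$, both bounds are optimal up to the logarithm, already when $\Theta$ has two points.*

### 3.4 Handling data whose density cannot be estimated

For images, classification may be feasible when density estimation is not. In this subsection, assume that $\widehat f>0$ wherever $f>0$.

Let $Q$ be a proposal kernel for which $\mu(d\theta)Q(\theta,d\theta')$ is symmetric, such as a Gaussian random walk. We say that the model has *gap* $\lambda$ if, for all $x$ and all $\psi\in L^2(\widehat f(\cdot|x))$,
$$\mathcal E_x(\psi):=\frac12\iint(\psi(\theta)-\psi(\theta'))^2\min\{\widehat f(\theta|x),\widehat f(\theta'|x)\}\,\mu(d\theta)Q(\theta,d\theta')\ \ge\ \lambda\operatorname{Var}_{\widehat f(\cdot|x)}\psi .$$
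This is a lower bound on the spectral gap of the Metropolis chain for $\widehat f(\cdot|x)$. It concerns the known model and says nothing about the true posterior. Functional inequalities play a similar role in score matching (Koehler et al., 2023) and in identity testing (Blanca et al., 2023).

> **Algorithm 3: Pairwise classification score**
>
> 1. Draw $\theta_+\sim\pi$ and $\theta_-\sim Q(\theta_+,\cdot)$.
> 2. Generate $m+1$ replicates $(\widetilde X,Z)$ as follows. Pick a sign $\sigma$ with probability proportional to $\pi(\theta_\sigma)$, and simulate $x\sim p_{\theta_\sigma}$. With probability $\min\{1,\widehat f(\theta_{-\sigma}|x)/\widehat f(\theta_\sigma|x)\}$ record $(x,\sigma)$. Otherwise record $(\dagger,0)$.
> 3. Using $m$ replicates and any regression method, fit $\widehat r$ to $r=\mathbb E[Z\,|\,\widetilde X=\cdot\,,\theta_+,\theta_-]$, with $|\widehat r|\le1$ and $\widehat r(\dagger)=0$.
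> 4. On the last replicate, return $T=2Z\widehat r(\widetilde X)-\widehat r(\widetilde X)^2$.

Let $\Delta=\mathbb E\,r(\widetilde X)^2$, and let $\tau=\mathbb E(\widehat r(\widetilde X)-r(\widetilde X))^2$ be the mean squared error (MSE) on the last replicate. Both are averaged over the pair.

**Theorem 6 (Pairwise Classification Suffices).** *If the model has gap $\lambda$, then*
$$\lambda D^2\le\lambda H\le\Delta\le4H .$$
*Average $N\ge432/(\eta\lambda\varepsilon^2)$ independent copies of $T$, and reject if the average exceeds $\lambda\varepsilon^2/4$. This test has level $\eta$ for every regression method. It has power at least $1-\eta$ whenever $D\ge\varepsilon$ and $\tau\le\lambda\varepsilon^2/2$.*

Zhao et al. observed empirically that power tracks regression MSE, and Kim et al. (2019) proved such a link for two-sample tests. In Theorem 6, the regression never takes $\theta$ as an input.

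**Remark 3 (The gap cannot be dropped).** Let $\pi$ and $Q$ be uniform on $K$ points, with $K$ even. Let the simulator return the unordered set containing $\theta$ and an independent decoy, and let $\widehat f$ be uniform on that set. Then $\lambda=2/K$. Two distinct parameters share only one possible data value, so each regression estimates a single number. Uniform decoys give $D=0$, while decoys uniform on a random half of $\Theta$ give $D=1/4$. The two cases look alike until a decoy repeats. Every diagnostic therefore needs order $\sqrt K\asymp\lambda^{-1/2}$ calls.

## 4 Example 1: Simulators with Learnable Output

In each row of the table, $p_\theta$ may depend on $\theta$ in an arbitrary way. The last column is the cost given by Theorem 3, up to constants.

| Law of $x$ at fixed $\theta$ | Bound on $h(m)^2$ | Cost |
|---|---|---|
| Any law on $M$ points | $M/m$ | $M\varepsilon^{-2}\log^2(1/\varepsilon)$ |
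| Any nondegenerate Gaussian on $\mathbb R^d$ | $O(d^2/m)$ | $d^2\varepsilon^{-2}\log^2(1/\varepsilon)$ |
| Separable VC-subgraph class of index $J$ | $O\big(\tfrac Jm(1+\log_+\tfrac mJ)\big)$ | $J\varepsilon^{-2-c}$, for any $c>0$ |
| $\sqrt{p_\theta}$ in an $s$-Hölder ball on $[0,1]^d$ | $O(m^{-2s/(2s+d)})$ | $\varepsilon^{-2-d/s}$ |

The first row uses empirical frequencies. The second uses the sample mean and covariance: after whitening, the squared Hellinger distance is $O(\|\bar x\|^2+\|\widehat\Sigma-I\|_F^2)$. The risk bounds in the last two rows are due to Baraud and Birgé (2018) and Birgé (1983).

For instance, suppose that a simulator has $d$ Gaussian summary statistics, with arbitrary nonlinear mean and covariance. Then the error of any posterior model for it can be measured in polynomial time, counting each call and each use of $\pi$ or $\widehat f$ as one step. The number of parameters and the number of posterior modes play no role.

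## 5 Example 2: Gaussian Neural Posteriors for Images

Let $x$ be an image and $\theta\in\mathbb R^q$. Suppose that the Hessian of $-\log\widehat f(\cdot|x)$ lies between $aI$ and $bI$ for all $x$, where $0<a\le b$. This covers networks that output a Gaussian whose precision matrix lies in that range.

For the Gaussian random walk with covariance $I/(bq)$, Andrieu et al. (2024) prove that $\lambda\ge ca/(bq)$ with an absolute constant $c$. By Theorem 6, any error $D\ge\varepsilon$ is detected by $O(qb/(a\varepsilon^2))$ binary image classifiers, provided that $\tau\le ca\varepsilon^2/(2bq)$. The true posterior may be skewed, multimodal, or driven by image features that the network ignores.

**Conclusion.** The exponential dependence of posterior diagnostics on the parameter dimension comes from simulating each parameter only once. With repeated simulation, measuring the error costs about one density estimate. For finite data spaces and the Hölder classes of Corollary 1, detecting an error costs about one two-sample test.

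The guarantees have limits. They are averages over data drawn from the simulator, and upper bounds on the error rely on a valid bound for $h$ or $\tau$. We have not determined the case $\beta=2\alpha-\alpha^2$, the exact logarithmic factors, or the best power of $\lambda$.

## Supplementary Materials

### A: Proofs

**Proof of Theorem 1.** Under the null, let $X$ be a fair sign independent of $\theta$, so that $D=0$.

For the alternative, split the cube into $2^q$ orthants about its center. Give opposite orthants opposite random signs, independently over the $2^{q-1}$ pairs. Let $\sigma(\theta)$ be the sign of the orthant containing $\theta$, and put
$$\psi(\theta)=\min\{1,\,4q\min_i|\theta_i-\tfrac12|\},\qquad p_\theta(x)=\tfrac12\big(1+x\,\sigma(\theta)\psi(\theta)\big).$$
Since $\psi$ vanishes where orthants meet, $p_\theta(1)$ is $2q$-Lipschitz. The marginal of $X$ is fair, so
$$D=\tfrac12\mathbb E\psi(\theta)\ge\tfrac12\big(1-\tfrac1{2q}\big)^q\ge\tfrac14 .$$

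Suppose that the $n$ sampled parameters fall in distinct pairs of orthants. Averaged over the signs, the observations are then independent fair signs, as under the null. The two laws of the sample are therefore within $\binom n2 2^{1-q}\le n^22^{-q}$ in total variation. Separation requires this distance to be at least $1/3$. ∎

**Proof of Theorem 2.** (i) Fix $x$, and let a prime denote evaluation at $\theta'$. Given $X=x$, the pair $(\theta,\theta')$ has density $f\widehat f'$, and $B/A=f'\widehat f/(f\widehat f')$. Hence
$$R(x)=\iint(f\widehat f'-f'\widehat f)_+=\mathrm{TV}(f\otimes\widehat f,\ \widehat f\otimes f).$$
Taking first marginals gives $R(x)\ge D(x)$. Also,
$$1-R(x)=\iint\min(f\widehat f',f'\widehat f)\ge\iint\min(f,\widehat f)\min(f',\widehat f')=(1-D(x))^2 .$$
Averaging over $x$ and applying Jensen's inequality gives (1).

The score $S^H$ is symmetric in $(\theta,\theta')$. We may therefore integrate it against $(f\widehat f'+f'\widehat f)/2$, which gives
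$$\mathbb E[S^H|X=x]=\tfrac12\iint\Big(\sqrt{f\widehat f'}-\sqrt{f'\widehat f}\Big)^2=H(x).$$

(ii) Let $z=(\sqrt A,\sqrt B)$ and $\widetilde z=(\widetilde A^{1/2},\widetilde B^{1/2})$. Let $\varphi$ and $\widetilde\varphi$ be their polar angles, with angle $0$ for the zero vector. Then
$$S=(1-\tan^2\varphi)_+,\qquad S^H=1-\sin2\varphi .$$
Both are $4$-Lipschitz in $\varphi$, and $S_m,S^H_m$ are the same functions of $\widetilde\varphi$.

The distance from $z$ to the line through the origin at angle $\widetilde\varphi$ is $\|z\|\sin|\varphi-\widetilde\varphi|$. This is at most $\|z-\widetilde z\|$. Both vectors lie in the first quadrant, and $y^2\le\frac52\sin^2y$ for angles $y$ up to a right angle. Since $A\le\|z\|^2$,
$$A\,(\varphi-\widetilde\varphi)^2\le\tfrac52\Big[(A^{1/2}-\widetilde A^{1/2})^2+(B^{1/2}-\widetilde B^{1/2})^2\Big]. \tag{3}$$

Represent the two estimates as functions of $(\theta,\omega)$ and $(\theta',\omega')$, where the random seeds $\omega,\omega'$ are independent of $(\theta,X,\theta')$. The density of this triple is $A$. Integrating the left side of (3) over $\mu\otimes\nu\otimes\mu$ and averaging over the seeds therefore gives $\mathbb E(\varphi-\widetilde\varphi)^2$.

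The first term in brackets equals $\pi(\theta)\big(\sqrt{p_\theta(x)}-\sqrt{\widetilde p_\theta(x)}\big)^2\widehat f(\theta'|x)$. Integrating out $\theta'$ first shows that it contributes $h(m)^2$. The second term also contributes $h(m)^2$, by integrating out $\theta$ first. Thus $\mathbb E(\varphi-\widetilde\varphi)^2\le5h(m)^2$, and the claim follows from $4\sqrt5<9$. ∎

**Proof of Theorem 3.** We treat $R$. The proof for $H$ is identical.

Let $K$ be the least integer with $2^{-K}\le\varepsilon/18$. For $0\le j\le K$, let $m_j=\lceil\kappa2^{j/\gamma}\rceil$, so that $h(m_j)\le2^{-j}$. Put $Y_0=S_{m_0}$. For $j\ge1$, put $Y_j=S_{m_j}-S_{m_{j-1}}$, with both scores computed on the same triple $(\theta,X,\theta')$. Theorem 2 gives
$$\mathbb EY_j^2\le27^2\,4^{-j},\qquad\Big|\sum_{j\le K}\mathbb EY_j-R\Big|\le9\cdot2^{-K}\le\varepsilon/2 .$$

Take positive weights $v_j$ with $\sum_jv_j\le1$. For each $j$, average $N_j=\lceil1000\cdot4^{-j}/(v_j\varepsilon^2)\rceil$ copies of $Y_j$, all independent, and let $\widehat R$ be the sum of these averages. Its variance is at most $0.729\,\varepsilon^2$, so its mean squared error is below $\varepsilon^2$.

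Since $4^{-j}\ge(\varepsilon/36)^2$, rounding up changes $N_j$ by at most a constant factor. One copy of $Y_j$ costs at most $4m_j+1$ calls. The total cost is therefore
$$O\Big(\kappa\,\varepsilon^{-2}\sum_{j\le K}2^{j(1/\gamma-2)}/v_j\Big).$$
For $\gamma<1/2$, take $v_j=\frac12(K-j+1)^{-2}$. The sum is then at most a constant depending on $\gamma$ times $\varepsilon^{2-1/\gamma}$. For $\gamma=1/2$, take $v_j=1/(K+1)$, and the sum is $(K+1)^2$.

In both cases the number of triples is $\sum_jN_j=O(\varepsilon^{-2}K^2)$. Each triple uses one draw from $\widehat f$ and two evaluations of it. ∎

**Proof of Theorem 4.** (i) By (1), $D\le\alpha$ implies $R\le2\alpha-\alpha^2$, and $D\ge\beta$ implies $R\ge\beta$. Apply Theorem 3 with $\varepsilon=(\beta-2\alpha+\alpha^2)/4$, and compare $\widehat R$ with the midpoint of these two bounds. By Markov's inequality, the error probability is at most $1/4$.

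(ii) Fix a power of two $b$ with $2/b<2\alpha-\alpha^2-\beta$, and let $M=2^q\ge b^2$. Take $\mathcal X=\{1,\dots,M\}$ and identify $\Theta$ with $\{0,1\}\times\mathcal X$.

- The prior gives mass $(1-\alpha)/M$ to each $(0,i)$ and mass $\alpha/M$ to each $(1,i)$.
- The simulator returns $i$ at $(0,i)$ and $G(i)$ at $(1,i)$, for an unknown map $G:\mathcal X\to\mathcal X$.
- The model $\widehat f(\cdot|x)$ gives mass $1-\alpha$ to $(0,x)$ and mass $\alpha/M$ to each $(1,i)$.

If $G$ is a permutation, the true posterior also gives mass $1-\alpha$ to $(0,x)$, and $D=\alpha(1-1/M)<\alpha$.

Suppose instead that $G$ is exactly $b$-to-one onto its image $I$, so that $|I|=M/b$. We have
$$1-D=\sum_{x,\theta}\min\{\pi(\theta)p_\theta(x),\ p(x)\widehat f(\theta|x)\}.$$
The nonzero terms fall into three groups.

- For $x\notin I$, only $\theta=(0,x)$ contributes, and $p(x)=(1-\alpha)/M$. These terms total at most $(1-\alpha)^2$.
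- The terms with $x\in I$ and $\theta=(0,x)$ total at most $|I|/M=1/b$.
- The terms with $x\in I$, $\theta=(1,i)$ and $G(i)=x$ total at most $\sum_xp(x)\,b/M\le1/b$.

Hence $D\ge2\alpha-\alpha^2-2/b>\beta$.

Now draw $G$ uniformly among permutations, or uniformly among $b$-to-one maps. We may assume that the $n$ calls are at distinct points $(1,i)$, since other calls have known answers. Both laws of $G$ are invariant under relabeling the inputs, so adaptivity does not affect the law of the answers. Both are also invariant under relabeling the outputs. Given that no answer repeats, the answers therefore form a uniform sequence of distinct values.

A repeat is impossible in the first case. It has probability at most $\binom n2\frac{b-1}{M-1}\le n^2b/M$ in the second. Separation thus forces $n\ge\sqrt{M/(3b)}$. Each call already reveals $p_\theta$ exactly.

For the Gaussian version, add $N(0,\varsigma^2)$ noise to the output and apply the model to the nearest point of $\mathcal X$. If the noise were truncated to $(-\frac12,\frac12)$, then $D$ would be unchanged. Removing the truncation changes $D$ by $o(1)$ as $\varsigma\to0$, uniformly in $G$. Both strict inequalities on $D$ therefore persist for small $\varsigma$. A call still reveals at most one value of $G$. ∎

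**Proof of Theorem 5.** Given the list, define
$$u(x)=\frac{\widehat w\,p}{g},\qquad v(x)=\frac{p_\theta}{g},\qquad\text{evaluated at }(x,\theta)=(x,\theta_{l(x)}),$$
with $u(x)=v(x)=0$ if $x$ is unclaimed. The two kinds of trial keep a point with subdensities $u/k$ and $v/k$. If $D=0$, then $p_\theta=\widehat wp$ almost everywhere, for prior-almost every $\theta$. Hence $u=v$ and $U=V$.

Now suppose that $D\ge\varepsilon$.

*Step 1: the list captures the error.* For every $F\ge0$ and every $x$, integrating over the $t_l$ gives
$$\sum_l\mathbb E\big[\mathbb I(l\text{ claims }x)F(\theta_l)\big]=\tfrac14\,\mathbb E_{\theta\sim\pi}\big[F(\theta)\min\{g(x,\theta),4L\}\big]. \tag{4}$$
Since $\mathbb E_{\theta\sim\pi}\,g\le2$, the expected number of claims on $x$ is at most $1/2$. Define
$$\xi_l=\int\mathbb I(l\text{ claims }x)\,\frac{\big(p_{\theta_l}(x)-\widehat w(x,\theta_l)p(x)\big)_+}{g(x,\theta_l)}\,d\nu,\qquad e=\sum_l\mathbb E\xi_l .$$
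The $\xi_l$ are independent and lie in $[0,1]$. By (4),
$$e=\tfrac14\,\mathbb E_{\theta\sim\pi}\int(p_\theta-\widehat wp)_+\min\{1,4L/g\}\,d\nu .$$
Without the minimum, the expectation equals $D$, so $e\le1/4$. Where the integrand is positive and $w\le W$, we have $\widehat w<w\le W$, and so $g\le4L$. The set $\{w>W\}$ contributes at most $\varepsilon/2$ to $D$. Hence $e\ge\varepsilon/8$.

*Step 2: from all claims to first claims.* Let $\Gamma=\int(v-u)_+\,d\nu$, so that $\Gamma\le\sum_l\xi_l$. Independently of $(\theta_l,t_l)$, no earlier index claims a given $x$ with probability at least $1/2$. Therefore
$$e/2\le\mathbb E\Gamma\le e,\qquad\mathbb E\Gamma^2\le e+e^2\le\tfrac54e .$$
By the Cauchy–Schwarz inequality,
$$\mathbb E\min(1,\Gamma)\ge\mathbb E\frac{\Gamma}{1+\Gamma}\ge\frac{(\mathbb E\Gamma)^2}{\mathbb E\Gamma+\mathbb E\Gamma^2}\ge\frac e9\ge\frac\varepsilon{72}.$$

*Step 3: from $u,v$ to $U,V$.* Let $\bar u=\int u\le1$ and $\bar v=\int v\le k$. For $y\in[0,k]$, put
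$$a(y)=(1-y/k)^k,\qquad c(y)=\frac1k\sum_{i=0}^{k-1}(1-y/k)^i .$$
Then $U$ has density $c(\bar u)u$ on $\mathcal X$ and mass $a(\bar u)$ at $\dagger$, and likewise for $V$. We have $a\le c\le1$, $|a'|\ge a$ and $|c'|\le1/2$. Since $k\ge2$, we also have $a(\bar u)\ge1/4$.

Let $\delta=\|U-V\|_1$, and suppose that $\delta\le1/8$. Then $a\ge1/8$ on the closed interval between $\bar u$ and $\bar v$. Hence $|\bar u-\bar v|\le8\delta$ and $c(\bar v)\ge1/8$, which give
$$\tfrac18\|u-v\|_1\le\|c(\bar u)u-c(\bar v)v\|_1+|c(\bar u)-c(\bar v)|\,\bar u\le5\delta .$$
So $\delta\ge\min(1,\Gamma)/40$, and this is also true when $\delta>1/8$. By Step 2, $\mathbb E\,\mathrm{TV}(U,V)=\frac12\mathbb E\delta\ge\varepsilon/5760$. ∎

**Proof of Corollary 1.** We use two published results on testing equality of two laws against $\mathrm{TV}\ge\delta$, with error probability $1/3$.

- On $M$ points, $O(M^{2/3}\delta^{-4/3}+M^{1/2}\delta^{-2})$ samples suffice, and this order is necessary for small $\delta$ (Chan et al., 2014).
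- On a Hölder ball of densities, order $\delta^{-2-d/(2s)}$ samples are necessary for small $\delta$ (Ingster, 1987; see Gerber and Polyanskiy, 2024).

Together with Remark 2, these give both lower bounds.

*Choice of $W$.* In (a), $w\le1/p$, so $\mathbb P(w>W)\le\mathbb P(p(X)<1/W)\le M/W$. We take $W=2M/\varepsilon$. In (b), $w\le C_0/p$, so $\mathbb P(w>W)\le C_0/W$. We take $W=2C_0/\varepsilon$.

*A test for a fixed list.* We claim that $U=V$ can be separated from $\mathrm{TV}(U,V)\ge\delta$ with $O(N(\delta))$ draws, where $N(\delta)$ is the corresponding rate above. In (a), this is the first cited result, applied on $M+1$ points.

In (b), give $[0,1]^d\cup\{\dagger\}$ Lebesgue measure plus a unit atom. Both $U$ and $V$ have densities bounded by $C_0$. Piecewise Taylor expansion approximates every member of the Hölder ball uniformly within $y$ by an element of a fixed linear space of dimension $O(1+y^{-d/s})$.

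The marginal $p$ lies in the ball, and $u$ is $p$ times a known function bounded by one. So $u$ is uniformly within $\delta/8$ of a known space of dimension $O(\delta^{-d/s})$.

On the known set $\{l(x)=l\}$, we have $v=p_{\theta_l}/g$, where $g\ge l$ is known. To approximate $v$ there within $\delta/8$, it suffices to approximate $p_{\theta_l}$ within $l\delta/8$. The zero function does this once $l\ge8C_0/\delta$. The total dimension needed for $v$ is $O\big(\sum_l(l\delta)^{-d/s}\big)=O(\delta^{-d/s})$, because $d>s$.

Let $\phi$ be an orthonormal basis for the sum of these spaces and the indicator of $\dagger$. If $\mathrm{TV}(U,V)\ge\delta$, the difference of the two densities has $L^2$ norm at least $\sqrt2\,\delta$ and lies within $\delta/4$ of this span. Its projection therefore has squared norm $\rho\ge\delta^2$.

For independent $X_i\sim U$ and $X_i'\sim V$, $i\le n$, put $\zeta_i=\phi(X_i)-\phi(X_i')$. The covariance of $\zeta_i$ is at most $2C_0I$. Hence the average of $\langle\zeta_i,\zeta_j\rangle$ over $i\ne j$ has mean $\rho$ and variance $O(\rho/n+\delta^{-d/s}/n^2)$. Under $U=V$ we have $\rho=0$. Thresholding at $\delta^2/2$ and applying Chebyshev's inequality proves the claim.

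*Allocating calls over lists.* We use Levin's work investment strategy (see Goldreich, 2017). Let $\varepsilon'=\varepsilon/6000$, and let $\delta_j=2^{j-1}\varepsilon'$ for those $j\ge0$ with $\delta_j\le1$. If $D\ge\varepsilon$, Theorem 5 gives
$$\varepsilon'\le\mathbb E\,\mathrm{TV}(U,V)\le\frac{\varepsilon'}2+\sum_j2^j\varepsilon'\,\mathbb P\big(\mathrm{TV}(U,V)\ge\delta_j\big).$$
Since $\sum_j(j+1)^{-2}<2$, some $j$ satisfies $\mathbb P(\mathrm{TV}(U,V)\ge\delta_j)\ge2^{-j}/(4(j+1)^2)$.

For each $j$, draw $n_j=8(j+1)^22^j$ independent lists. Test each one at separation $\delta_j$, using a majority of $O(j+1)$ runs to make the error probability at most $1/(12(j+1)^2n_j)$. Reject if any test rejects.

The probability of a false rejection is at most $1/6$. The probability of missing an alternative is at most $\exp(-2)+1/12<1/3$. Since $N(2\delta)\le2^{-4/3}N(\delta)$, the cost is
$$O\Big(kN(\varepsilon)\sum_j(j+1)^32^{-j/3}\Big)=O(kN(\varepsilon)),$$
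and $k=O(\log W)$. ∎

**Proof of Theorem 6.** Let $\varrho=f/\widehat f$, with the convention $0/0=0$. Subscripts $\pm$ denote evaluation at $\theta_\pm$. Given the pair, the outcome $(x,\pm1)$ has subdensity
$$\frac{\pi_\pm\,p_{\theta_\pm}(x)}{\pi_++\pi_-}\min\Big\{1,\frac{\widehat f_\mp}{\widehat f_\pm}\Big\}=\frac{p(x)\,\varrho_\pm\min(\widehat f_+,\widehat f_-)}{\pi_++\pi_-}.$$
Hence $r=(\varrho_+-\varrho_-)/(\varrho_++\varrho_-)$.

The pair has law $\pi_+\,\mu(d\theta_+)Q(\theta_+,d\theta_-)$. In the integral defining $\Delta$, symmetry lets us replace the weight $\pi_+/(\pi_++\pi_-)$ by $1/2$. Pairs with $\pi_+=\pi_-=0$ contribute nothing, since $\varrho_\pm=0$ there. Thus
$$\Delta=\frac12\,\mathbb E_{X\sim p}\iint\frac{(\varrho_+-\varrho_-)^2}{\varrho_++\varrho_-}\min(\widehat f_+,\widehat f_-)\,\mu(d\theta_+)Q(\theta_+,d\theta_-).$$
The fraction lies between one and two times $(\sqrt{\varrho_+}-\sqrt{\varrho_-})^2$. Therefore
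$$\mathbb E\,\mathcal E_X(\sqrt\varrho)\le\Delta\le2\,\mathbb E\,\mathcal E_X(\sqrt\varrho).$$
The form $\mathcal E_x$ is at least $\lambda$ times the variance by assumption. It is at most twice the variance, as for any reversible chain. Finally, $\operatorname{Var}_{\widehat f(\cdot|x)}\sqrt\varrho=H(x)\ge D(x)^2$. Together with Jensen's inequality, this proves the stated bounds on $\Delta$.

For the test, note that $\mathbb ET=\Delta-\tau$ and $\mathbb ET^2\le9\,\mathbb E\widehat r(\widetilde X)^2\le18(\Delta+\tau)$. Put $t=\lambda\varepsilon^2/4$.

If $D=0$, then $\Delta=0$. Chebyshev's inequality bounds the rejection probability by
$$\frac{18\tau}{N(t+\tau)^2}\le\frac{18}{4Nt}\le\eta .$$

If $D\ge\varepsilon$ and $\tau\le\lambda\varepsilon^2/2$, then $\Delta\ge\lambda\varepsilon^2$, $\tau\le\Delta/2$ and $\mathbb ET-t\ge\Delta/4$. The probability of not rejecting is at most
$$\frac{27\Delta}{N(\Delta/4)^2}=\frac{432}{N\Delta}\le\eta .\qquad∎$$
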